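\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{On the covariant Feynman-Kac formula\\ beyond scalar comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
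\maketitle

\begin{abstract}
We show that the Feynman-Kac formula for $\nabla^*\nabla/2+V$, on any Hermitian vector bundle over any Riemannian manifold, follows from one variational inequality on the endomorphism bundle. This inequality has optimal coefficients and replaces all assumptions on the lowest eigenvalue of $V$. For trivial connections, and over compact manifolds, it holds whenever $\nabla^*\nabla/2+2V$ is semibounded, in particular if the negative part of $V$ satisfies a form bound with constant $1/2$. We also prove that neither $2$ nor $1/2$ can be improved, even on $\IR^3$, so that the formula is false for general form sums. In rank $d$, the critical form bound exceeds $1/2$ by an amount of exact order $d^{-1/2}$.
\end{abstract}

\section{Setting and notation}

Throughout, $M$ is a connected Riemannian manifold without boundary, which need not be complete in any sense. Integrals refer to the volume measure. We fix a smooth Hermitian vector bundle $E\to M$ of rank $d$ with a smooth Hermitian covariant derivative $\nabla$, and call it \emph{trivial} if $E=M\times\IC^d$ and $\nabla=\Id$. Fiber norms are written $|\bullet|$. On $\End(E)$ this is the Hilbert-Schmidt norm, while $|\bullet|_\op$ is the operator norm. The symbol $\|\bullet\|$ denotes $\mathsf L^2$-norms and the corresponding operator norms. Let $\Gamma_c(E)$ be the space of compactly supported, locally Lipschitz sections, and $\mathscr H_c$ the space of Hermitian elements of $\Gamma_c(\End(E))$.

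A \emph{potential} is a Hermitian Borel section $V$ of $\End(E)$ with $|V|\in\mathsf L^1_{\rm loc}(M)$. Its lowest eigenvalue is denoted by $\underline V$, and we put
\[
q_V(f):=\frac12\int|\nabla f|^2+\int(Vf,f),\qquad f\in\Gamma_c(E).
\]
If $q_V$ is semibounded (from below), there is a largest closed form which is $\le q_V$ on $\Gamma_c(E)$, see \cite{Si}. Its self-adjoint operator is denoted by $H(V)$. If $q_V$ is closable, this form is the closure of $q_V$. By mollification, smooth compactly supported sections give the same operator.

Let $B(x)$ be a Brownian motion starting in $x$, with generator $\Delta/2$ and lifetime $\zeta(x)$, and let $/\!/^x_t:E_x\to E_{B_t(x)}$ be the stochastic parallel transport. The exit time from an open set $D$ is written $\tau_D$. For a.e.\ $x$, a given locally integrable function is a.s.\ locally integrable along $B(x)$ \cite[lemma 2.4]{Gue}. Hence
\[
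\Id\VV^x_t=-\VV^x_t\,(/\!/^x_t)^{-1}V(B_t(x))/\!/^x_t\,\Id t,\qquad \VV^x_0=\mathbf 1,
\]
defines an $\End(E_x)$-valued process on $[0,\zeta(x))$. We often omit $x$. Gronwall's inequality gives
\begin{equation}\label{gron}
|\VV_t|_\op\le \e^{-\int_0^t\underline V(B_s)\Id s},\qquad |\VV_t^{-1}|_\op\le \e^{\int_0^t|V|(B_s)\Id s}.
\end{equation}

We say that \emph{the Feynman-Kac formula holds for $V$} if $q_V$ is semibounded and, for all $t>0$, all $f\in\Gamma_{\mathsf L^2}(M,E)$ and a.e.\ $x$,
\begin{equation}\label{FK}
\e^{-tH(V)}f(x)=\IE\left[\VV^x_t(/\!/^x_t)^{-1}f(B_t(x))1_{\{t<\zeta(x)\}}\right]
\end{equation}
with an absolutely convergent expectation. Absolute convergence is measured by
\[
S^{(p)}_th(x):=\IE\left[|\VV^x_t|_\op^p\,h(B_t(x))1_{\{t<\zeta(x)\}}\right]\in[0,\infty],\qquad h\ge0,\ p>0,
\]
and we let $\|S^{(p)}_t\|\in[0,\infty]$ be the supremum of $\|S^{(p)}_th\|$ over all $h\geq 0$ with $\|h\|=1$.

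\section{Main results}

Our starting point is the following result of Güneysu. Lemma \ref{core} identifies the form sum used by him with $H(V)$.

\begin{Theorem}[{\cite[theorem 2.11]{Gue}}]\label{old}
Let $V=V^{(1)}-V^{(2)}$ with potentials $V^{(j)}\ge0$, where $|V^{(2)}|$ is in the Kato class, that is,
$\sup_x\IE\int_0^{t\wedge\zeta(x)}|V^{(2)}|(B_s(x))\Id s\to0$ as $t\searrow0$. Then the Feynman-Kac formula holds for $V$.
\end{Theorem}

We shall use this theorem only for potentials that are bounded from below, a case for which \cite{Mu} gives another proof. The monograph \cite{book} develops the semigroup theory for the larger contractive Dynkin class. For smooth coefficients, \cite{DT} and \cite{BG} prove (\ref{FK}) under integrability assumptions on $\VV$, and \cite{Mi} constructs such functionals over Dirichlet spaces. As far as we know, the available criteria for the integrability of $\VV$ all rest on the first inequality in (\ref{gron}), and so do not see the eigenvectors of $V$.

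One would like to assume only that $q_V$ is semibounded, as is possible for scalar Schrödinger operators. Theorem \ref{two} will show that this is not enough. The following functional provides a substitute.

\begin{Definition}
For $0<p\le2$ and $F\in\mathscr H_c$ let
\[
\QQ_p(F):=\frac p4\int|\nabla F|^2+\frac{2-p}4\int\big|\Id|F|\big|^2+p\int\tr(VF^2).
\]
Let $\Lambda_p(V)\ge-\infty$ be the infimum of $\QQ_p(F)$ subject to $\|F\|=1$. Let $\Lambda_1'(V)$ be the same infimum for $p=1$, taken only over the sections $F_\psi:=\psi\psi^*/|\psi|$ with $\psi\in\Gamma_c(E)$, where $F_\psi:=0$ on $\{\psi=0\}$.
\end{Definition}

This is our main result:

\begin{Theorem}\label{main}
Let $M$, $E$, $\nabla$ and the potential $V$ be arbitrary.

{\rm a)} The Feynman-Kac formula holds for $V$ if $\Lambda_1(V)>-\infty$, that is, if for some $C$ and all $F\in\mathscr H_c$,
\begin{equation}\label{cond}
\frac14\int|\nabla F|^2+\frac14\int\big|\Id|F|\big|^2+\int\tr(VF^2)\ge-C\int|F|^2 .
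\end{equation}

{\rm b)} For all $0<p\le2$ and $t>0$ one has $\|S^{(p)}_t\|\le d^{p/2}\e^{-t\Lambda_p(V)}$.

{\rm c)} Conversely, $\|S^{(1)}_t\|\ge\e^{-t\Lambda_1'(V)}$ and $\|S^{(2)}_t\|\ge\e^{-t\Lambda_2(V)}$ for all $t>0$.
\end{Theorem}

\begin{Remark}
1. Since $|\Id|F||\le|\nabla F|$, condition (\ref{cond}) holds whenever the scalar form of $-\Delta/2+\underline V$ is semibounded. This includes negative parts in the Kato class and in the contractive Dynkin class \cite{book}. Remark \ref{strict} shows that (\ref{cond}) is strictly weaker.

2. By b) and c), inequality (\ref{cond}) for all $F$ is sufficient for $\|S^{(1)}_t\|<\infty$, and the same inequality for the $F_\psi$ is necessary. For second moments the criterion is exact: $\|S^{(2)}_t\|<\infty$ if and only if $\Lambda_2(V)>-\infty$.
\end{Remark}

Two propositions prepare the proof. The first one reduces (\ref{FK}) to a question of integrability.

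\begin{Proposition}\label{reg}
For every potential $V$ there is a function $0\le w\in\mathsf L^1_{\rm loc}(M)$ such that each $V_n:=V+(w/n)\mathbf 1$ is bounded from below. If $q_V$ is semibounded, then for all $t>0$ and $f\in\Gamma_{\mathsf L^2}(M,E)$ one has, in $\mathsf L^2$,
\begin{equation}\label{abel}
\e^{-tH(V)}f=\lim_{n\to\infty}\IE\left[\e^{-\frac1n\int_0^tw(B_s)\Id s}\,\VV_t/\!/_t^{-1}f(B_t)1_{\{t<\zeta\}}\right].
\end{equation}
In particular, (\ref{FK}) then holds at a.e.\ $x$ at which its right-hand side converges absolutely.
\end{Proposition}

\begin{proof}
Take a compact exhaustion $(K_n)$ of $M$ and numbers $R_n\nearrow\infty$ with $\int_{K_n}(|V|-R_n)_+\le2^{-n}$. Then $w:=\sum_n(|V|-R_n)_+$ is locally integrable and $w\ge n(|V|-R_n)$, so $V_n\ge-R_n$. By theorem \ref{old}, the expectation in (\ref{abel}) is $\e^{-tH(V_n)}f$.

Simon's theorem \cite[theorem 3.2]{Si} states that if densely defined closed forms decrease and have a common lower bound, then their operators converge in the strong resolvent sense to the operator of their largest common closed minorant. By lemma \ref{core}, a closed form lies below the forms of all $H(V_n)$ if and only if it lies below $\inf_nq_{V_n}=q_V$ on $\Gamma_c(E)$. So the limit is $H(V)$, which proves (\ref{abel}). The last claim follows from dominated convergence.
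\end{proof}

The second proposition splits the functional $\QQ_p$, which is not quadratic, into two quadratic forms. It is proved in section \ref{appsep}.

\begin{Proposition}\label{sep}
Let $V$ be bounded from below, $0<\theta<1$ and $\lambda<\Lambda_{2\theta}(V)$, and let $D\subset M$ be a relatively compact domain. Then there are $u\in\mathsf L^\infty(D,\IR)$ and $\mathscr E_1,\mathscr E_2\in\IR$ with $\theta\mathscr E_1+(1-\theta)\mathscr E_2\ge\lambda$ such that
\[
\QQ_2(F)+\frac1\theta\int u|F|^2\ge\mathscr E_1\|F\|^2,\qquad
\frac12\int|\Id\phi|^2-\frac1{1-\theta}\int u\phi^2\ge\mathscr E_2\|\phi\|^2
\]
for all $F\in\mathscr H_c$ and all real Lipschitz functions $\phi$ with compact supports in $D$.
\end{Proposition}

We combine this with the classical device of computing second moments of matrix products in the tensor square, which goes back to Bellman \cite{Be}.

\begin{proof}[Proof of theorem \ref{main}]
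b) Let $V_n$ be as in proposition \ref{reg}. Then $\Lambda_p(V_n)\ge\Lambda_p(V)$, and the norms of the corresponding processes increase to $|\VV_t|_\op$. By monotone convergence we may therefore assume that $V$ is bounded from below.

On the Hermitian bundle $\End(E)$ consider the potential $\hat VF:=VF+FV$, which is bounded from below. For $F_1,F_2\in\mathscr H_c$ one has
\[
q_{\hat V}(F_1+\mathrm iF_2)=\QQ_2(F_1)+\QQ_2(F_2).
\]
By the product rule, the integrand of (\ref{FK}) for this bundle and potential is
\begin{equation}\label{end}
\VV_t/\!/_t^{-1}F(B_t)/\!/_t\VV_t^*\,1_{\{t<\zeta\}}.
\end{equation}
Let $\theta:=p/2<1$, and take $D,\lambda,u,\mathscr E_1,\mathscr E_2$ as in proposition \ref{sep}. Put $U:=\int_0^tu(B_s)\Id s$ and let $0\le g,h\in\mathsf L^2(M)$. We apply theorem \ref{old} on the manifold $D$ to the potential $\hat V+u/\theta$ and the section $h\mathbf 1$, and pair the result with $g\mathbf 1$. Since $\tr(\VV_t\VV_t^*)=|\VV_t|^2$, this gives
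\[
\int_Dg\,\IE\left[|\VV_t|^2\e^{-U/\theta}h(B_t)1_{\{t<\tau_D\}}\right]\le d\,\e^{-t\mathscr E_1}\|g\|\|h\|.
\]
The same theorem for the scalar potential $-u/(1-\theta)$ gives
\[
\int_Dg\,\IE\left[\e^{U/(1-\theta)}h(B_t)1_{\{t<\tau_D\}}\right]\le\e^{-t\mathscr E_2}\|g\|\|h\|.
\]
In Hölder's inequality with exponents $1/\theta$ and $1/(1-\theta)$ the weights cancel, so
\[
\int_Dg\,\IE\left[|\VV_t|^{p}h(B_t)1_{\{t<\tau_D\}}\right]\le d^{\,\theta}\e^{-t\lambda}\|g\|\|h\|.
\]
Now let $D\nearrow M$ and $\lambda\nearrow\Lambda_p(V)$. For $p=2$ use only the first estimate, with $u=0$ and $\mathscr E_1=\Lambda_2(V)$.

c) Let $\psi\in\Gamma_c(E)$, $\|\psi\|=1$, and put $j:=\operatorname{Im}(\psi^*\nabla\psi)$. On $\{\psi\ne0\}$ let $\nabla^\perp\psi$ be the component of $\nabla\psi$ orthogonal to $\psi$. There one has
\[
|\nabla\psi|^2=\big|\Id|\psi|\big|^2+\frac{|j|^2}{|\psi|^2}+|\nabla^\perp\psi|^2,\qquad
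|\nabla F_\psi|^2=\big|\Id|\psi|\big|^2+2|\nabla^\perp\psi|^2 .
\]
All derivatives vanish a.e.\ on $\{\psi=0\}$. As $F_\psi^2=\psi\psi^*$, we obtain
\begin{equation}\label{rank1}
\QQ_1(F_\psi)=q_V(\psi)-\frac12\int_{\{\psi\neq0\}}\frac{|j|^2}{|\psi|^2}
=\inf_\beta\left(\frac12\int|(\nabla+\mathrm i\beta)\psi|^2+\int(V\psi,\psi)\right),
\end{equation}
where $\beta$ runs through the smooth real $1$-forms. For the second equality, complete the square, approximate $-j/(|\psi|^2+\varepsilon)$ in $\mathsf L^2$ by smooth forms, and let $\varepsilon\to0$.

Replacing $\nabla$ by $\nabla+\mathrm i\beta$ multiplies $/\!/_t$ by a scalar phase and leaves $\VV_t$ unchanged. By theorem \ref{old}, the semigroup belonging to $\nabla+\mathrm i\beta$ and $V_n$ thus has norm at most $\|S^{(1)}_t\|$ at time $t$. So its form is at least $-t^{-1}\log\|S_t^{(1)}\|$ at $\psi$. Letting $n\to\infty$ and using (\ref{rank1}) proves the first bound. The second one follows in the same way from (\ref{end}), applied to $V_n$.

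a) By (\ref{rank1}), $q_V\ge\Lambda_1(V)$. By b), $S^{(1)}_t|f|<\infty$ a.e. Now apply proposition \ref{reg}.
\end{proof}

Next we derive criteria which refer to sections of $E$ only.

\begin{Definition}
$(E,\nabla)$ is called tame if there is a smooth isometric bundle map $\iota:E\to M\times\IC^l$ with $\nabla f=\iota^*\Id(\iota f)$ for all smooth $f$, whose second fundamental form $\nabla\iota$ is bounded.
\end{Definition}

Trivial bundles over arbitrary manifolds are tame. So is every $(E,\nabla)$ over a compact manifold, where such an $\iota$ exists by the theorem of Narasimhan and Ramanan \cite{NR}.

We say that $V$ \emph{admits the form bound $a$} if $V=V^{(1)}-V^{(2)}$ with potentials $V^{(j)}\ge0$ such that, for some $C$,
\begin{equation}\label{fb}
\int(V^{(2)}f,f)\le a\,q_0(f)+C\|f\|^2\quad\text{for all }f\in\Gamma_c(E).
\end{equation}
For $a<1$ this is the hypothesis of the KLMN theorem.

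\begin{Theorem}\label{tame}
Let $(E,\nabla)$ be tame. Each of the following assumptions implies (\ref{cond}), and hence the Feynman-Kac formula for $V$:

{\rm a)} $q_{2V}$ is semibounded.

{\rm b)} $V$ admits the form bound $a=\frac12\big(1+\frac{\sqrt2-1}{\sqrt d}\big)^2$.
\end{Theorem}

\begin{proof}
Let $s_k:=\iota^*e_k$, with $(e_k)$ the standard basis of $\IC^l$. Then $\sum s_ks_k^*=\mathbf 1$ and $\sum(\nabla s_k)s_k^*=(\iota^*\nabla\iota)^*=0$. For $F\in\mathscr H_c$ and any potential $W$ it follows that
\begin{equation}\label{frame}
\sum_k(WFs_k,Fs_k)=\tr(WF^2),\qquad \sum_k|\nabla(Fs_k)|^2\le|\nabla F|^2+C|F|^2,
\end{equation}
because the mixed terms in the second sum cancel.

a) Summing the lower bound for $q_{2V}(Fs_k)$ over $k$ shows $\Lambda_2(V)>-\infty$, and $\QQ_1\ge\QQ_2/2$.

b) By lemma \ref{convex}, replacing $F$ by $(F^2)^{1/2}$ does not increase $\QQ_1$, so we may assume $F\ge0$. Put $\sigma:=\tr F/\sqrt d$, so that $0\le\sigma\le|F|$, and
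\[
\tilde F:=F+\frac{\sqrt{|F|^2+\sigma^2}-\sigma}{\sqrt d}\,\mathbf 1 .
\]
$F$ and $\tilde F$ have the same traceless part. Hence $|\tilde F|^2=2|F|^2$ and
\[
|\nabla\tilde F|^2=|\nabla F|^2-|\Id\sigma|^2+\big|\Id\sqrt{|F|^2+\sigma^2}\big|^2\le|\nabla F|^2+\big|\Id|F|\big|^2 .
\]
From $\sqrt{|F|^2+\sigma^2}-\sigma\ge(\sqrt2-1)|F|$ we get $\tilde F\ge\sqrt{2a}\,F$. The two sections commute, so $\tilde F^2\ge2aF^2$. Applying (\ref{fb}) to the $\tilde Fs_k$ and using (\ref{frame}) yields
\[
\int\tr(V^{(2)}F^2)\le\frac1{2a}\int\tr(V^{(2)}\tilde F^2)\le\frac14\int|\nabla F|^2+\frac14\int\big|\Id|F|\big|^2+C'\|F\|^2,
\]
which implies (\ref{cond}).
\end{proof}

\begin{Remark}
Theorem \ref{tame} needs some assumption on $\nabla$. On a line bundle over $\IR^2$ with magnetic field $1+|x|^8$ one has $q_0(f)\ge\frac12\int|x|^8|f|^2$. So $V=-|x|^4$ admits every form bound $a>0$, although $\VV_t=\exp\int_0^t|B_s|^4\Id s$ is not integrable with respect to any Brownian bridge.
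\end{Remark}

We now turn to optimality. All bundles in the next two theorems are trivial. The first one shows that the factor $2$ in theorem \ref{tame} a) is exact already in rank two.

\begin{Theorem}\label{two}
There is a compactly supported potential $V:\IR^3\to\End(\IC^2)$, smooth away from $0$, with the following properties:
\begin{itemize}
\item[\rm i)] $q_{\kappa V}$ is semibounded and closable for every $0\le\kappa<2$.
\item[\rm ii)] $\IE\big[|\VV^x_tf(B_t(x))|^p\big]=\infty$ for all $p,t>0$, all $x\ne0$ and all Borel maps $f:\IR^3\to\IC^2$ that do not vanish a.e.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{strict}
For this $V$ and $0<\kappa<1$, theorem \ref{tame} gives the Feynman-Kac formula for $\kappa V$. On the other hand, (\ref{gron}) and ii) with $p=\kappa$ show that $\IE[\e^{-\kappa\int_0^t\underline V(B_s)\Id s}h(B_t)]=\infty$ for all $x\neq 0$ and all nonzero $h\ge0$. So these potentials are out of reach of any comparison with a scalar lower bound.
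\end{Remark}

The second theorem shows that the formula also fails for KLMN form sums. Note that if $S_t^{(1)}h=\infty$ a.e.\ for some $0\le h\in\mathsf L^2(M)$, then (\ref{FK}) diverges on a set of positive measure for one of the sections $he_1,\dots,he_d$.

\begin{Theorem}\label{klmn}
{\rm a)} Let $a>1/2$. For some $d$ there is a compactly supported potential $V:\IR^3\to\End(\IC^d)$, $V\le0$, which admits the form bound $a$ and satisfies $S^{(1)}_th(x)=\infty$ for all $t>0$, $x\ne0$ and all $h\ge0$ that do not vanish a.e.

{\rm b)} Let $d\ge2$ and $a>\frac12\big(1+\frac{\sqrt{d+1}-1}{d}\big)^2$. On a Riemannian cone over $\IC\mathrm P^{d-1}$, with radial variable $r$, there is a smooth potential $V\le0$ with values in $\End(\IC^d)$ which admits the form bound $a$ and satisfies $S^{(1)}_t\e^{-r}\equiv\infty$ for all $t>0$.
\end{Theorem}

These theorems are proved in sections \ref{apptwo} and \ref{appklmn}. We record what they say about our constants.

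\begin{Corollary}\label{opt}
{\rm a)} Let $\alpha_1,\alpha_2\ge0$, and replace the two coefficients $1/4$ in (\ref{cond}) by $\alpha_1$ and $\alpha_2$, respectively. Then theorem \ref{main} a) remains true if and only if $\alpha_1\le1/4$ and $\alpha_1+\alpha_2\le1/2$. In that case the modified condition implies (\ref{cond}).

{\rm b)} Let $a_d$ be the supremum of the form bounds that imply the Feynman-Kac formula on all tame bundles of rank $d$. Then
\[
\frac12\Big(1+\frac{\sqrt2-1}{\sqrt d}\Big)^2\le a_d\le\frac12\Big(1+\frac{\sqrt{d+1}-1}{d}\Big)^2 .
\]
In particular $a_1=1$, $a_d<1$ for $d\ge2$, and $a_d-1/2$ is of exact order $d^{-1/2}$.
\end{Corollary}

\begin{proof}
a) Sufficiency follows from $|\Id|F||\le|\nabla F|$. If $\alpha_1>1/4$, the potential of theorem \ref{two} satisfies the modified condition: apply i) with $\kappa=1/(2\alpha_1)$ to the columns of $F$. If $\alpha_1+\alpha_2>1/2$, the scalar potential $-(\alpha_1+\alpha_2)/(4|x|^2)$ on $\IR^3$ satisfies it by Hardy's inequality, and its path integral diverges by lemma \ref{cone} b) with $N=S^2$, $d=1$.

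b) Combine theorem \ref{tame} b) with theorem \ref{klmn} b), or, if $d=1$, with the scalar example just given.
\end{proof}

\begin{Remark}
We do not know the exact value of $a_d$ for $d\ge2$. Also, (\ref{cond}) is optimal in the sense of corollary \ref{opt}, but it is not necessary for an individual potential. On $\IR$, let $\theta(x)=\pi/4+\sin(x^2)/2$, $F_0=\operatorname{diag}(\cos\theta,\sin\theta)$ and $V=F_0''F_0^{-1}/2$. Then $q_V$ is a direct sum of two nonnegative scalar forms, so the Feynman-Kac formula holds. However, $\QQ_1(\phi F_0)=\frac12\int\phi'^2-\frac14\int\theta'^2\phi^2$ shows that $\Lambda_1(V)=-\infty$.
\end{Remark}

\appendix

\section{Some facts on quadratic forms}

The first lemma is known \cite{book}. We include a short proof.

\begin{Lemma}\label{core}
Under the assumptions of theorem \ref{old}, $\Gamma_c(E)$ is a core for the form sum.
\end{Lemma}

\begin{proof}
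By \cite[theorem 2.6]{Gue}, the form sum is closed and semibounded on $\mathscr D:=\{f\in W^{1,2}_0:(V^{(1)}f,f)\in\mathsf L^1\}$. By the closed graph theorem we may thus assume $V^{(2)}=0$. Let $f\in\mathscr D$ and choose smooth compactly supported $f_n\to f$ in $W^{1,2}$. Let $g_n$ be the fiberwise projection of $f$ onto the ball of radius $|f_n|$. Then
\[
|g_n-f|\le|f_n-f|,\qquad|\nabla g_n|\le|\nabla f|+|\nabla f_n|,\qquad(Vg_n,g_n)\le(Vf,f),
\]
so $g_n\to f$ weakly in $\mathscr D$. Each $g_n$ is bounded and compactly supported. Its mollifications converge to it in $W^{1,2}$ and boundedly a.e., hence in $\mathscr D$. As closed subspaces are weakly closed, the claim follows.
\end{proof}

\begin{Lemma}\label{convex}
If $F_1,F_2\in\mathscr H_c$, then $F:=(F_1^2+F_2^2)^{1/2}$ lies in $\mathscr H_c$, and $|\nabla F|^2\le|\nabla F_1|^2+|\nabla F_2|^2$ a.e.
\end{Lemma}

\begin{proof}
By the theorem of Wigner-Yanase and Lieb \cite{Li1}, $(X,Y)\mapsto\tr(X^{1/2}Y^{1/2})$ is jointly concave on nonnegative matrices. Being homogeneous, it is superadditive. So for Hermitian $X_i,Y_i$,
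\[
\tr\big((X_1^2+X_2^2)^{1/2}(Y_1^2+Y_2^2)^{1/2}\big)\ge\sum_i\tr\big((X_i^2)^{1/2}(Y_i^2)^{1/2}\big)\ge\sum_i\tr(X_iY_i),
\]
where the last step follows by splitting into positive and negative parts. Expanding squares, this says that $(X_1,X_2)\mapsto(X_1^2+X_2^2)^{1/2}$ is $1$-Lipschitz for the Hilbert-Schmidt norms. At a common point of differentiability of $F,F_1,F_2$, apply this in a unitary frame whose connection form vanishes at that point.
\end{proof}

\section{Proof of proposition \ref{sep}}\label{appsep}

The argument is a convex duality between densities and potentials, in the spirit of Lieb's density functional theory \cite{Li2}. Let $F,\phi$ range over the test objects of the proposition with $\|F\|=\|\phi\|=1$. Put
\[
J(F,\phi):=\theta\QQ_2(F)+\frac{1-\theta}2\int|\Id\phi|^2,
\]
so that $J(F,|F|)=\QQ_{2\theta}(F)$, and
\[
\mathscr C:=\big\{(|F|^2-\phi^2,s):s\ge J(F,\phi)\big\}\subset\mathsf L^1(D,\IR)\times\IR .
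\]

I) \emph{$\mathscr C$ is convex.} Given pairs $(F_i,\phi_i)$ and weights $t_1+t_2=1$, take $F=(t_1F_1^2+t_2F_2^2)^{1/2}$ and $\phi=(t_1\phi_1^2+t_2\phi_2^2)^{1/2}$. Then $|F|^2$, $\phi^2$ and $\tr(VF^2)$ are the corresponding convex combinations, and lemma \ref{convex} bounds the gradient terms.

II) \emph{$(0,\lambda)$ is not in the closure of $\mathscr C$.} Otherwise there are pairs $(F_n,\phi_n)$ with $|F_n|^2-\phi_n^2\to0$ in $\mathsf L^1$ and $\limsup J(F_n,\phi_n)\le\lambda$. Since $V$ is bounded from below, $(F_n)$ is bounded in the domain $\mathscr D\subset W^{1,2}_0$ of the closure of $\QQ_2$ over $D$, and $(\phi_n)$ is bounded in $W^{1,2}_0(D)$. By Rellich's theorem, subsequences converge weakly in these spaces and strongly in $\mathsf L^2$ to limits $F,\phi$. Then $\|F\|=1$ and $|F|=|\phi|$, so lower semicontinuity gives $\QQ_{2\theta}(F)\le\lambda$. The map $F\mapsto|F|$ is continuous in $W^{1,2}$, so $\QQ_{2\theta}$ is continuous on $\mathscr D$. Approximating $F$ by test sections yields $\Lambda_{2\theta}(V)\le\lambda$, a contradiction.

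III) By the Hahn-Banach theorem there are $u\in\mathsf L^\infty(D,\IR)$ and $c\in\IR$ with $\int u\rho+cs>c\lambda$ for all $(\rho,s)\in\mathscr C$. Since $(0,s)\in\mathscr C$ for large $s$, we have $c>0$ and may assume $c=1$. Thus
\[
\theta\Big(\QQ_2(F)+\frac1\theta\int u|F|^2\Big)+(1-\theta)\Big(\frac12\int|\Id\phi|^2-\frac1{1-\theta}\int u\phi^2\Big)>\lambda .
\]
Here $F$ and $\phi$ vary independently, so we can take for $\mathscr E_1,\mathscr E_2$ the infima of the two brackets.\qed

\section{Some lower bounds}

From now on $E$ is trivial. As in the theory of moment Lyapunov exponents \cite{Ar}, we study the pair $(B_t,\eta_t)$, where $\eta_t:=\VV_t^*\xi$ for a unit vector $\xi$, so that $\dot\eta_t=-V(B_t)\eta_t$. For real functions $u(x,\eta)$ of class $\mathsf C^2$ in $x$ and $\mathsf C^1$ in $\eta\ne0$, put
\[
\LL u:=\tfrac12\Delta_xu-\partial_\eta u[V(x)\eta].
\]
Let $D$ be open and relatively compact, let $V$ be bounded on $D$, and let $\gamma,\varepsilon\ge0$. If $\LL u\ge\gamma u-\varepsilon$ over $D$, then It\^o's formula gives, for $x\in D$ and $\tau:=t\wedge\tau_D$,
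\begin{equation}\label{ito}
\IE\big[\e^{-\gamma\tau}u(B_\tau,\eta_\tau)\big]\ge u(x,\xi)-\varepsilon t .
\end{equation}

Let $(N,g)$ be a compact connected Kähler manifold of real dimension $n$, and let $M=(0,\infty)\times N$ carry the cone metric $\Id r^2+r^2g$. Let $P:N\to\IC\mathrm P^{d-1}$ be holomorphic, regarded as a field of orthogonal projections of rank one. Given a smooth real function $v$ on $N$, put
\[
b:=\tfrac12|\Id P|^2,\qquad c:=\text{mean value of }v-b\text{ over }N,\qquad\mu:=(n-1)^2/4 .
\]
Part b) of the next lemma is a matrix version of the blow-up found by Baras and Goldstein \cite{BaG}.

\begin{Lemma}\label{cone}
{\rm a)} Assume $c\ge0$. Let $V$ be a smooth potential with $VP=-vP/(2r^2)$ on $D=\{r_0<r<r_1\}$, where $0<r_0<r_1<\infty$. Let $0<p\le1$, $\gamma\ge0$, and let $\varphi\ge0$ be smooth on $[r_0,r_1]$ with
\[
\varphi''+\frac nr\varphi'+\frac{pc}{r^2}\varphi\ge2\gamma\varphi .
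\]
Then for $x\in D$, $\tau=t\wedge\tau_D$ and some $\delta>0$ depending only on $N,P,v$,
\[
\IE\big[\e^{-\gamma\tau}\varphi(r(B_\tau))|\VV_\tau|^p_\op\big]\ge\delta\,\varphi(r(x)).
\]

{\rm b)} If $V=-vP/(2r^2)$ on $M$ and $c>\mu$, then $S^{(1)}_t\e^{-r}\equiv\infty$ for all $t>0$.
\end{Lemma}

\begin{proof}
a) Locally $P=ss^*/|s|^2$ with $s$ holomorphic, so $|P\eta|=|\eta^*s|/|s|$. The function $\log|\eta^*s|$ is pluriharmonic where it is finite. At the center of holomorphic normal coordinates one computes
\[
\Delta_N\log|s|=2\sum_j|(\mathbf 1-P)\partial_js|^2/|s|^2=b.
\]
Hence $\Delta_N\log|P\eta|=-b$ where $P\eta\ne0$. Solve $\Delta_N\chi=c-(v-b)$ and put $\omega:=\e^{2\chi}|P\eta|^2$. Where $\omega>0$ we have
\[
\LL\log\omega=(\Delta_N\chi-b+v)/r^2=c/r^2.
\]
For $\varepsilon>0$, the smooth function $\Phi:=(\omega+\varepsilon)^{p/2}$ is a convex function of $\log\omega$. Therefore
\[
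\LL\Phi\ge\frac{pc}{2r^2}\,\omega(\omega+\varepsilon)^{p/2-1}\ge\frac{pc}{2r^2}\big(\Phi-\varepsilon^{p/2}\big),
\]
first on the dense set $\{\omega>0\}$ and then everywhere over $D$. The gradients of $\varphi$ and $\Phi$ are orthogonal, so $\LL(\varphi\Phi)\ge\gamma\varphi\Phi-C\varepsilon^{p/2}$. Apply (\ref{ito}) with $\xi$ in the range of $P(x)$ and let $\varepsilon\to0$. This gives the claim with $\delta=\e^{-2\max|\chi|}$.

b) Let $\varphi(r):=r^{-(n-1)/2}K_{\mathrm i\nu}(r)$, where $K_{\mathrm i\nu}$ is the modified Bessel function and $\nu=\sqrt{c-\mu}$. It solves $\varphi''+n\varphi'/r+c\varphi/r^2=\varphi$. Moreover it is real, has a largest zero $r_*>0$, and satisfies $\varphi(r)\sim\sqrt{\pi/2}\,r^{-n/2}\e^{-r}$ at infinity \cite[\S10.45]{NIST}.

For large $\lambda$, apply a) with $p=1$ and $\gamma=\lambda^2/2$ to $\varphi(\lambda r)$ on $[r_*/\lambda,r_1]$. The inner boundary contributes nothing. The contribution of the outer boundary tends to $0$ as $r_1\to\infty$, since $V$ is bounded on $\{r\ge r_*/\lambda\}$. On this set $\varphi(\lambda r)\le C\e^{-r}$ with $C$ independent of $\lambda\ge1$. Hence
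\[
C\,S^{(1)}_t\e^{-r}(x)\ge\delta\,\e^{\lambda^2t/2}\varphi(\lambda r(x)),
\]
and the right-hand side tends to $\infty$ with $\lambda$.
\end{proof}

The next lemma turns exponential growth into divergence. Let $A:=\{1/2<|x|<3\}\subset\IR^3$, and let $G(x):=1/(2\pi|x|)$ be the Green function of $-\Delta/2$. We write $\mathsf p_t$ for the heat kernel and $\IE^{x,y}_t$ for the expectation of the Brownian bridge from $x$ to $y$ in time $t$.

\begin{Lemma}\label{glue}
Let $V_k$, $k\ge1$, be smooth $\End(\IC^d)$-valued potentials with compact support in $A$, and let $\VV_{k,t}$ be their processes. Let $0<\delta_k\le1$ and $I\subset(0,1]$. Assume that for each $p\in I$ and all large $k$,
\begin{equation}\label{grow}
\int_A\IE\big[|\VV^z_{k,t}|_\op^p1_{\{t<\tau_A\}}\big]\Id z\ge\delta_k\e^{\delta_kt}\quad\text{for all }t>0 .
\end{equation}
If $\varrho_k\searrow0$ fast enough, then $V:=\sum_k\varrho_k^{-2}V_k(\bullet/\varrho_k)$ is integrable, and $\IE^{x,y}_t[|\VV_t|^p_\op]=\infty$ for all $p\in I$, $t>0$ and $x,y\ne0$.
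\end{Lemma}

\begin{proof}
Let $C_k:=1+\sup|V_k|$ and $\varrho_0:=1$, and require
\[
12\cdot2^kC_k\varrho_k\le\varrho_{k-1},\qquad\delta_k/\varrho_k\ge k+C_1+\dots+C_k .
\]
Then the annuli $\varrho_kA$ are disjoint and $V\in\mathsf L^1$. For $z\in\varrho_kA$, the $j$-th summand of $V$ contributes at most $CC_j$ to $G*|V|(z)$, and at most $CC_j\varrho_j/\varrho_k\le C2^{-j}$ if $j>k$. So $G*|V|(z)\le C/\varrho_k$. Splitting the time interval at $t/2$ gives
\[
\IE_t^{x,z}\int_0^t|V|(B_s)\Id s\le\frac{G*|V|(x)+G*|V|(z)}{(\pi t)^{3/2}\,\mathsf p_t(x,z)}\le\frac C{\varrho_k},
\]
where from now on $C$ may depend on $x,y,t$, but not on $k$ or $z$. By Jensen's inequality,
\[
\mathsf p_t(x,z)\,\IE_t^{x,z}\big[\e^{-p\int_0^t|V|(B_s)\Id s}\big]\ge\e^{-C/\varrho_k},
\]
and the same holds for the bridge from $z$ to $y$.

Factor $\VV_{3t}$ according to three time intervals of length $t$, and bound the inverses of the outer factors by (\ref{gron}). Keep only the paths that stay in $\varrho_kA$ during the middle interval. The Markov property, Brownian scaling and (\ref{grow}) give, for large $k$,
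\[
\mathsf p_{3t}(x,y)\,\IE^{x,y}_{3t}\big[|\VV_{3t}|_\op^p\big]\ge\e^{-2C/\varrho_k}\varrho_k^3\,\delta_k\e^{\delta_kt/\varrho_k^2}\ge\varrho_k^4\,\e^{(kt-2C)/\varrho_k}.
\]
This tends to $\infty$ with $k$.
\end{proof}

\section{Proof of theorem \ref{two}}\label{apptwo}

In lemma \ref{cone}, following the moving line $P$ costs the path integral only $b$. Step I) shows that it costs the quadratic form $2b$. This rests on the equality of energy and degree for holomorphic maps, familiar from \cite{BP}.

I) \emph{Let $P:S^2\to\IC\mathrm P^1$ be holomorphic, $P^\perp:=\mathbf 1-P$ and $k\ge1$. For Lipschitz $\psi:S^2\to\IC^2$,}
\begin{equation}\label{sphere}
\int_{S^2}|\Id\psi|^2+2\,\frac{k-1}k\int_{S^2}b\,\big(k|P^\perp\psi|^2-|P\psi|^2\big)\ge0 .
\end{equation}

The integrals are conformally invariant, so we use a stereographic coordinate $z$ and norms in $\mathsf L^2(\IC)$. Stokes' theorem on $S^2$ gives
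\[
\int|\Id\psi|^2=4\|\partial\psi\|^2=4\|\bar\partial\psi\|^2,
\]
and likewise for $P\psi$. The matrix $T:=\partial P=P^\perp s's^*/|s|^2$ satisfies $T=P^\perp TP$ and $\bar\partial P=T^*$. The measure $b\,\Id\mathrm{vol}$ has Lebesgue density $2|T|^2$. In $\partial(P\psi)=T\psi+P\partial\psi$ the summands are orthogonal, and $|T\psi|=|T||P\psi|$. Also $\bar\partial(P\psi)=T^*P^\perp\psi+P\bar\partial\psi$. Hence
\[
\big\||T|P\psi\big\|\le\|\partial(P\psi)\|=\|\bar\partial(P\psi)\|\le\|\bar\partial\psi\|+\big\||T|P^\perp\psi\big\| .
\]
Now (\ref{sphere}) follows from $\frac{k-1}k(X+Y)^2\le X^2+(k-1)Y^2$.

II) \emph{Construction of $V$.} Let $P_k$ be the projection onto $\IC\cdot(1,z^{k^2})$. This map has degree $k^2$, so $b_k:=|\Id P_k|^2/2$ has integral $2\pi k^2$ over the unit sphere. Choose $\varsigma\in\mathsf C_0^\infty((1/2,3),[0,1])$ with $\varsigma=1$ on $[1,2]$, and put
\[
U_k:=\frac{k+1}k\,b_k\,(kP_k^\perp-P_k),\qquad V_k(x):=\frac{\varsigma(|x|)}{2|x|^2}\,U_k\Big(\frac x{|x|}\Big).
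\]
Lemma \ref{cone} a) applies on $\{1<r<2\}$ with $v=(1+1/k)b_k$, and hence $c=k/2$. Take $\varphi(r)=\sin(\pi(r-1))/r$, which satisfies $\varphi''+2\varphi'/r=-\pi^2\varphi$. Then $\gamma=1$ is admissible as soon as $pk/8\ge\pi^2+2$. So (\ref{grow}) holds with $I=(0,1]$ and numbers $\delta_k$ that do not depend on $p$. Let $V$ be given by lemma \ref{glue}.

III) \emph{Proof of i).} By (\ref{sphere}), $\int_{S^2}\big(|\Id\psi|^2+\kappa'(U_k\psi,\psi)\big)\ge0$ whenever $0\le\kappa'\le2(k-1)/(k+1)$. Given $\kappa<2$, this covers $\kappa'=\kappa\,\varsigma(r/\varrho_k)$ for all but finitely many $k$. The remaining summands of $V$ are bounded, so integration over $r$ shows that $q_{\kappa V}$ is semibounded. On $\mathsf C_0^\infty(\IR^3\setminus\{0\},\IC^2)$ it is the form of a semibounded symmetric operator, hence closable. This space is dense in $\Gamma_c(E)$ for the norm of $W^{1,2}\cap\mathsf L^2(|V|\Id x)$, so $q_{\kappa V}$ is closable.

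IV) \emph{Proof of ii).} We may assume $p\le1$. It suffices to show $\IE^{x,y}_{2t}[|\VV_{2t}\xi|^p]=\infty$ for all $x,y\ne0$ and $\xi\ne0$. Suppose this expectation is finite. By lemma \ref{glue},
\[
Z_z:=\big\{\eta\in\IC^2:\IE_t^{x,z}[|\VV_t\eta|^p]<\infty\big\}
\]
is a proper subspace for each $z\ne0$. Conditioning on the position at time $t$, we find a $z\ne0$ such that $\VV_t\xi\in Z_z$ a.s.\ for the bridge from $z$ to $y$.

This bridge has full support among the continuous paths from $z$ to $y$, and $\VV_t$ is continuous at every path that avoids $0$. Consider paths that move quickly to a point $x'\ne0$, rest there, and move quickly to $y$. They show that $\e^{-tV(x')}\xi\in Z_z$ for all $x'\neq0$. Taking $x'$ outside the support of $V$ gives $Z_z=\IC\xi$. So $\xi$ is an eigenvector of every $V(x')$, and hence of every value of $P_1$. This is impossible, as $P_1$ maps onto $\IC\mathrm P^1$.\qed

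\section{Proof of theorem \ref{klmn}}\label{appklmn}

We begin with the shorter part.

\begin{proof}[Proof of part b)]
Let $N=\IC\mathrm P^{d-1}$ and let $P$ be the identity map. The entries of $P-\mathbf 1/d$ are eigenfunctions for the first positive eigenvalue $\lambda_1$ of the Fubini-Study Laplacian \cite{BGM}. So $P$ has mean $\mathbf 1/d$, and the constant $b$ equals $\lambda_1(d-1)/(2d)$. Put $y:=\sqrt{d+1}$ and scale the metric so that $\lambda_1=(y-1)\mu$.

Let $\Pi_0$ be the projection of $\mathsf L^2(N,\IC^d)$ onto the constants. Then $\|P\Pi_0P\|=\|\Pi_0P\Pi_0\|=1/d$, and therefore
\[
\|P(\mu-\Delta_N)^{-1}P\|\le\frac1{\mu+\lambda_1}+\frac1d\Big(\frac1\mu-\frac1{\mu+\lambda_1}\Big)=\frac{y+d-1}{d\,y\,\mu}=:\varkappa .
\]
This means $P\le\varkappa(\mu-\Delta_N)$. Together with Hardy's inequality $\int|\partial_rf|^2r^n\Id r\ge\mu\int|f|^2r^{n-2}\Id r$, it shows that $V:=-vP/(2r^2)$ with $v:=a/\varkappa$ admits the form bound $a$. Finally, $\mu+b=\mu y(y+d-1)/(2d)$, so
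\[
\varkappa(\mu+b)=\frac{(y+d-1)^2}{2d^2}<a .
\]
Thus $c=v-b>\mu$, and lemma \ref{cone} b) applies.
\end{proof}

\begin{proof}[Proof of part a)]
We use many small wells, scaled as in the crushed ice problem \cite{RT}, each of which acts in a single direction of $\IC^d$. A well contributes an amount of order $1/d$ to the form, but of order $d^{-s}$, $s<1$, to the growth of $\VV$. Fix $1/2<a'<\min(a,1)$ and $1/(2a')<s<1$.

I) \emph{Construction.} Let $\Id\Pi$ be the invariant probability measure on the rank one projections of $\IC^d$. For a unit vector $\xi$, the variable $|\Pi\xi|^2$ has mean $1/d$ and second moment at most $2/d^2$. Hölder's inequality gives
\[
\sigma:=\tfrac12\int|\Pi\xi|^{2s}\Id\Pi\ge d^{-s}/4.
\]
Put $m_\Pi(\eta):=|\Pi\eta|^{2s}|\eta|^{1-2s}-\sigma|\eta|$, so that $\int m_\Pi(\eta)\Id\Pi=\sigma|\eta|$. As $2s>1$, the derivative $\partial_\eta m_\Pi$ is jointly continuous in $\Pi$ and $\eta\ne0$.

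Fix a smooth $\vartheta\ge0$ with integral $1$ and support in the open unit ball. Let $Q:=[0,1]^3$, $G_1(x):=\e^{-|x|}G(x)$ and
\[
C_0:=\sup G*\vartheta,\qquad c_1:=\min_QG_1*1_Q,\qquad\nu:=\frac{C_0}{c_1\sigma}\le\frac{4C_0}{c_1}\,d^s .
\]
For a multiple $\ell$ of $d$, divide $Q$ into $\ell^3$ equal cubes with centers $x_j$, and put $\varepsilon:=\nu\ell^{-3}$. Choose rank one projections $\Pi_j$, depending on $\ell$, such that
\begin{equation}\label{equi}
\ell^{-3}\sum_j\delta_{(x_j,\Pi_j)}\to1_Q\,\Id x\otimes\Id\Pi\quad\text{weakly as }\ell\to\infty .
\end{equation}
Independent random choices have this property a.s. Below, $o(1)$ refers to $\ell\to\infty$ with $d$ fixed. Define
\[
\vartheta_j:=\varepsilon^{-2}\vartheta\Big(\frac{\bullet-x_j}\varepsilon\Big),\qquad h_j:=G_1*\vartheta_j,\qquad w_j:=\frac{a'\vartheta_j}{h_j},\qquad W:=\sum_jw_j\Pi_j .
\]
Then $\frac12\Delta h_j=\frac12h_j-w_jh_j/a'$. For large $\ell$ the balls $K_j:=\{|x-x_j|<\varepsilon\}$ are disjoint, and on $K_j$,
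\begin{equation}\label{hj}
1/13\le\e^{-2\varepsilon}G*\vartheta_j\le h_j\le C_0 .
\end{equation}
In particular $\int w_j\le13\varepsilon$.

II) \emph{The form bound.} The best constant in $\int(Wf,f)\le\mathrm{const}\cdot q_0(f)$ is the norm of the Birman-Schwinger operator $\mathscr K$ with kernel $W(x)^{1/2}G(x-z)W(z)^{1/2}$. We claim that
\begin{equation}\label{BS}
\|\mathscr K\|\le a'+C\nu/d+o(1),
\end{equation}
where in this step $C$ denotes absolute constants. By (\ref{hj}) and the Schur test with $w_j^{1/2}h_j$, the diagonal blocks $K_j\times K_j$ have norm at most $a'\e^{2\varepsilon}$.

Divide $Q$ into $d^3$ equal cubes $Q_\alpha$ with centers $z_\alpha$. Let $\tilde G(x,z):=G(z_\alpha-z_\beta)$ on $Q_\alpha\times Q_\beta$ if $\alpha\ne\beta$, and $\tilde G:=0$ otherwise. Then
\[
|G(x-z)-\tilde G(x,z)|\le Cd^{-1}|x-z|^{-2}\quad\text{on }Q\times Q.
\]
By the Schur test with $\sum_jw_j^{1/2}$, the off-diagonal blocks formed with $G-\tilde G$ have total norm at most
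\[
Cd^{-1}\varepsilon\max_j\sum_{k\ne j}|x_j-x_k|^{-2}\le C\nu/d.
\]
The part formed with $\tilde G$ has the quadratic form $\phi\mapsto\sum_{\alpha\ne\beta}G(z_\alpha-z_\beta)(\Phi_\alpha,\Phi_\beta)$, where $\Phi_\alpha:=\int_{Q_\alpha}W^{1/2}\phi$. By Cauchy-Schwarz, (\ref{equi}) and $\int\Pi\,\Id\Pi=\mathbf 1/d$,
\[
|\Phi_\alpha|^2\le\Big|\int_{Q_\alpha}W\Big|_\op\int_{Q_\alpha}|\phi|^2\le\big(13\nu d^{-4}+o(1)\big)\int_{Q_\alpha}|\phi|^2 .
\]
As $\sum_{\beta\ne\alpha}G(z_\alpha-z_\beta)\le Cd^3$, this proves (\ref{BS}). Since $\nu/d=O(d^{s-1})$, we can and do fix $d$ such that $\|\mathscr K\|<a$ for all large $\ell$.

III) \emph{Exponential growth.} Let $u(x,\eta):=\sum_jh_j(x)m_{\Pi_j}(\eta)$, and let $\LL$ belong to the potential $-W$. Outside the balls, $\LL u=u/2$. For $x\in K_j$, $|\eta|=1$ and $y:=|\Pi_j\eta|^2$ one has $\LL u-u/2=w_j(h_jX+Y)$, where
\begin{align*}
X&:=\partial_\eta m_{\Pi_j}[\Pi_j\eta]-m_{\Pi_j}/a'=(2s-1/a')y^s-(2s-1)y^{s+1}+\sigma(1/a'-y),\\
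Y&:=\sum_{k\ne j}h_k(x)\,\partial_\eta m_{\Pi_k}[\Pi_j\eta].
\end{align*}
By the choice of $s$, we have $X\ge-y+\sigma(1/a'-1)$. Moreover, uniformly in $j,x,\eta$,
\[
Y=\nu\sigma y\,(G_1*1_Q)(x_j)+o(1)\ge C_0y-o(1).
\]
To see this, note that $h_k(x)=\nu\ell^{-3}G_1(x_j-x_k)(1+o(1))$, because $\varepsilon\ell\to0$. The terms with $|x_k-x_j|\le\rho$ contribute $O(\nu\rho^2)$. Once the singularity of $G_1$ is cut off, the summands come from a bounded equicontinuous family of functions of $(x_k,\Pi_k)$, and (\ref{equi}) holds uniformly on such a family.

By (\ref{hj}), it follows that $h_jX+Y\ge\sigma(1/a'-1)/13-o(1)$. Fix $\ell$ so large that this lower bound is positive and $\|\mathscr K\|<a$. For small $\delta>0$, the function $\tilde u:=u-\delta|\eta|$ then satisfies $\LL\tilde u\ge\tilde u/2$ everywhere, by homogeneity in $\eta$. It is at most $C|\eta|$, and it is negative outside a large ball $D$. The average of $u(x,\bullet)$ over the unit sphere is $\sigma\sum_jh_j(x)>0$. So, after decreasing $\delta$, there is a unit vector $\xi$ with $\tilde u(x,\xi)\ge\delta$ for all $x$ in some nonempty open set. For these $x$, (\ref{ito}) yields
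\[
C\,\IE\big[|\VV^x_t|_\op1_{\{t<\tau_D\}}\big]\ge\delta\,\e^{t/2}\quad\text{for all }t>0.
\]

IV) \emph{Conclusion.} Enlarge $D$ so that it contains $Q$. A translation and a rescaling $W\mapsto\varrho^{-2}W(\bullet/\varrho)$ move $D$ into $A$ without changing $\|\mathscr K\|$. The constant sequence $V_k:=-W$ then satisfies (\ref{grow}) with $I=\{1\}$, and the potential $V$ of lemma \ref{glue} has the asserted divergence property.

Decompose the Birman-Schwinger operator of $-V$ according to the annuli $\varrho_kA$. Its diagonal blocks have norm $\|\mathscr K\|<a$. For $j<k$, the block $(j,k)$ has Hilbert-Schmidt norm at most $C(\varrho_k/\varrho_j)^{1/2}$. If $(\varrho_k)$ decreases fast enough, the total norm is thus at most $a$, and $V$ admits the form bound $a$.
\end{proof}

\end{document}
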